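# Decomposable submodular minimization by maximum flow: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Axiotis, Karczmarz, Mukherjee, Sankowski and Vladu reduced the parametric minimization of a sum of submodular functions, each depending on at most $k$ elements, to $\widetilde O(k^2\log(1/\varepsilon))$ maximum flows. We give a short proof of their theorem at full strength. Our algorithm repeatedly moves every coordinate up or down by a common step, as directed by an ordinary minimum cut, and halves the step after every second move. It needs neither parametric cuts nor convex duality. The only outside result used is the max-flow min-cut theorem.

## 1. Introduction

### The theorem

Let $V=\{1,\dots,n\}$ with $n\ge2$, and let $F=\sum_{i=1}^rF_i$. Each $F_i:2^V\to\mathbb R_{\ge0}$ is submodular and depends only on a nonempty set $V_i$, that is, $F_i(A)=F_i(A\cap V_i)$. Each $u\in V$ has a penalty $\psi_u:\mathbb R\to\mathbb R$. We are given $M\ge1$ and $L\ge\sigma>0$ such that

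$$F\le M,\qquad |\psi_u'(0)|\le M,\qquad \sigma\le\psi_u''\le L .$$

Put $k=\max_i|V_i|$ and $m=n+\sum_i|V_i|^2$. For a vector $z$ write $z(A)=\sum_{u\in A}z_u$, and let $z^+,z^-\ge0$ be its positive and negative parts.

The model is that of [1]. Arithmetic and evaluations of $\psi_u'$ have unit cost. An oracle for $F_i$ takes $z$ and returns $\min_{A\subseteq V_i}(F_i(A)+z(A))$ in time $\mathcal O_i$. We write $T_{\rm maxflow}(n,m)\ge m$ for the time to compute a maximum flow in a directed network with $n$ nonterminal vertices, $m$ arcs and polynomially bounded integer capacities.

**Theorem** ([1, Theorem 1.1]). *Suppose $M$, $L$ and $1/\sigma$ are $n^{O(1)}$, and let $0<\varepsilon\le1/2$. One can compute $x\in\mathbb R^V$ such that, for every $\lambda\in\mathbb R$, the set $S^\lambda=\{u:x_u\ge\lambda\}$ satisfies*

$$F(S^\lambda)+\sum_{u\in S^\lambda}\psi_u'(\lambda)\ \le\ \min_{A\subseteq V}\Big(F(A)+\sum_{u\in A}\psi_u'(\lambda)\Big)+\varepsilon .$$

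*The running time is*

$$\widetilde O\Big(k^2\Big(\sum_i|V_i|^2\mathcal O_i+T_{\rm maxflow}(n,m)\Big)\log\frac1\varepsilon\Big).$$

In [1] the $F_i$ are also assumed to be integer-valued. We do not need this.

### Previous work

Earlier algorithms for sums of submodular functions used submodular flows [2] or continuous methods [3, 4]. The reduction of [1], combined with the maximum flow algorithm of [5], gives almost-linear time when $k=O(1)$. Later work reduced the number of function evaluations in the nonparametric problem [6] and sped up general submodular minimization [7]. Neither of those results gives the theorem above.

The only proof of the theorem that I know is the original one. It has five parts:

1. It passes to a convex problem on the base polytope, using the Lovász extension and Fenchel duality.
2. It approximates that polytope by the base polytope of a cut function.
3. It develops a recursive parametric minimum cut algorithm based on balanced contractions.
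4. It converts a parametric cut into an optimal base and decomposes that base among the terms.
5. It transfers the final error from the dual to the primal, and then to the level sets.

### What is new

The algorithm and proof below are new; the time bound is the same up to logarithmic factors. We keep the elementary inequality behind part 2, which we reprove, and dispense with the other four parts.

The starting point is simultaneous bisection of all coordinates, as in [8, 9, 3]. Plain bisection never revises a decision, so each of its $\log(1/\varepsilon)$ levels has to be solved to the final accuracy. That costs $\log^2(1/\varepsilon)$. We solve each level only to an accuracy proportional to the current step, and two devices make this enough:

- One pass over the arcs makes all level sets *exactly* tight. The only remaining error is then one number per coordinate.
- Using each step size twice absorbs that error.

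Several ingredients are borrowed. Exchange capacities are standard in submodular flow; see [2]. Inequality (2) below is due to Devanur et al. [10], and the idea of repeatedly using their graph, scaled down by $k^2$, is from [1]. Restoring complementary slackness between phases is standard in scaling algorithms [11, 12]. Repeating a step size to correct inexact sign decisions is familiar from CORDIC arithmetic [13].

## 2. States and arcs

A **state** is a list of vectors $w^1,\dots,w^r\in\mathbb R^V$, with $w^i$ supported on $V_i$, whose **slacks**

$$h_i(A)=F_i(A)-F_i(\emptyset)-w^i(A)$$

satisfy $h_i\ge0$ and $h_i(V)=0$. Write $w=\sum_iw^i$ and $h=\sum_ih_i$. Each $h_i$ depends only on $A\cap V_i$ and vanishes on $\emptyset$ and $V_i$. Since it is submodular and nonnegative,

$$h_i(A\cup B)\le h_i(A)+h_i(B),\qquad h_i(A\cap B)\le h_i(A)+h_i(B).\tag{1}$$

An empty intersection of subsets of $V_i$ will mean $V_i$.

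Edmonds' **greedy state** [14] is given by $w^i_u=F_i([u])-F_i([u-1])$, where $[u]=\{1,\dots,u\}$. It is a state: for $u\in A$, submodularity gives $w^i_u\le F_i(A\cap[u])-F_i(A\cap[u-1])$. Summing over $u\in A$ gives $h_i(A)\ge0$, with equality for $A=V$.

For each $i$ and all distinct $u,v\in V_i$ there is an **arc** $a=(i,u,v)$ with tail $u$ and head $v$. Its **capacity** in the current state is

$$c(a)=\min\{h_i(A):u\in A\subseteq V_i\setminus\{v\}\}.$$

To **push** $t\ge0$ on $a$ is to add $t$ to $w^i_u$ and subtract $t$ from $w^i_v$. This lowers $h_i(A)$ by $t$ if $a$ leaves $A$, raises it by $t$ if $a$ enters $A$, and otherwise does not change it. Each of the following operations therefore takes a state to a state.

- **Saturating** one arc $a$, which means pushing $c(a)$ on it.
- Pushing at most $c(a)/k^2$ on every arc $a$ simultaneously. Indeed, at most $k^2$ arcs with index $i$ leave a set $A$, and each has capacity at most $h_i(A)$.

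The **level sets** of $x\in\mathbb R^V$ are the sets $\{x\ge\lambda\}$ for $\lambda\in\mathbb R$. They include the sets $\{x>\lambda\}$. Call $x$ **tight** if $h$ vanishes on all its level sets.

An arc from $u$ to $v$ is **flat** if $x_u=x_v$ and **downhill** if $x_u>x_v$. A downhill arc leaves a level set, so it has capacity zero when $x$ is tight. For $S\subseteq V$, let $\partial S$ be the set of *flat* arcs leaving $S$.

**Lemma 1 (cut bound).** *Suppose $x$ is tight in two states, with sums $w$ and $w'$. Let $c$ denote the capacities in the first. Then $w'(S)-w(S)\le c(\partial S)$ for every $S\subseteq V$.*

*Proof.* Let $T^i_{uv}$ attain the minimum defining $c(i,u,v)$. For every $A\subseteq V$,

$$A\cap V_i=\bigcup_{u\in A\cap V_i}\ \bigcap_{v\in V_i\setminus A}T^i_{uv}.$$

Applying (1) and summing over $i$ gives

$$h(A)\le\sum_{a\text{ leaves }A}c(a).\tag{2}$$

For each value $\lambda$ taken by $x$, let $A_\lambda=\{x>\lambda\}\cup(S\cap\{x=\lambda\})$. An arc leaving $A_\lambda$ is either downhill, and so has capacity zero, or is an arc of $\partial S$ with both ends in $\{x=\lambda\}$.

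The vector $d=w'-w$ satisfies $d(A)=h(A)-h'(A)\le h(A)$ for all $A$, and $d(A)=0$ when $A$ is a level set. Hence

$$d(S)=\sum_\lambda d(A_\lambda)\le\sum_\lambda h(A_\lambda)\le c(\partial S).\qquad\square$$

A **sweep** visits the elements $u\in V$ in nonincreasing order of $x_u$. At $u$ it saturates the downhill arcs with tail $u$ one after another, each at its current capacity.

**Lemma 2 (sweep).** *For any state and any $x$, a sweep makes $x$ tight.*

*Proof.* Fix $i$ and $u\in V_i$. After the downhill arc $(i,u,v)$ is saturated, some set $T_{uv}$ with $u\in T_{uv}\subseteq V_i\setminus\{v\}$ has $h_i(T_{uv})=0$. No arc with tail $u$ enters this set, so its slack is still zero when the visit to $u$ ends.

At that moment the intersection $T_u$ of these sets has $h_i(T_u)=0$ by (1), and $u\in T_u\subseteq\{x\ge x_u\}$. Every arc saturated later has its head in $\{x<x_u\}$, so it does not enter $T_u$. Thus $h_i(T_u)=0$ at the end of the sweep.

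Finally, $\{x\ge\lambda\}\cap V_i$ is the union of the sets $T_u$ over its elements $u$. By (1), $h_i$ vanishes on it. $\square$

## 3. The algorithm

Given a state and a vector $x$, define the **target** and the **excess** of $u$ by

$$b_u=-\psi_u'(x_u),\qquad e_u=b_u-w_u .$$

The network $N$ has vertex set $V$ together with a source and a sink. It has at most $m$ arcs:

- every flat arc $a$, with capacity $c(a)/k^2$;
- an arc from the source to $u$, with capacity $e_u$, whenever $e_u>0$;
- an arc from $u$ to the sink, with capacity $-e_u$, whenever $e_u<0$.

We identify a cut with the set $S\subseteq V$ on its source side.

To **apply** a flow in $N$ is to push on each flat arc the amount it carries. By Section 2, the result is a state. By flow conservation, each $w_u$ moves toward $b_u$, without passing it, by the amount of flow on the source or sink arc at $u$. A tight $x$ stays tight, because flat arcs neither enter nor leave level sets.

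> **Algorithm.** Start with the greedy state, $x=0$ and $s=M/\sigma$. While $3nLs>\varepsilon$, perform the following *step* twice and then halve $s$. Finally return $x$.
>
> 1. **Flow.** Let $\theta=\sigma s/(4k^2)$. Find a flow in $N$, of value $\varphi$ say, and a cut $S$ of capacity at most $\varphi+\theta$. If $\varphi>\theta$, apply the flow, rebuild $N$ and repeat this line.
> 2. **Move.** Using the last cut $S$, increase $x_u$ by $s$ for $u\in S$ and decrease $x_u$ by $s$ for $u\notin S$.
> 3. **Sweep** with respect to the new $x$.

## 4. Analysis

Call each execution of line 1 a **round**.

**Lemma 3 (flow).** *Suppose that when line 1 begins, $x$ is tight and $e^+(V)\le P$, where $P\ge\theta$. Then there are at most $2+2k^2\ln(P/\theta)$ rounds. Each takes one maximum flow computation with integer capacities at most $mP/\theta+1$. At the end of line 1,*

$$e^+(V\setminus S)+e^-(S)+c(\partial S)\le\sigma s/2.\tag{3}$$

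*Proof.* Applying a flow lowers $e^+(V)$ by the value of the flow, so $e^+(V)\le P$ throughout.

To implement a round, put $\gamma=\theta/m$ and $U=\lfloor P/\gamma\rfloor+1$. Replace each capacity $\kappa$ of $N$ by $\min(\lfloor\kappa/\gamma\rfloor,U)$, compute a maximum flow and a minimum cut, and multiply the flow by $\gamma$. The result is a feasible flow in $N$, of value $\varphi$ say. The rounded source arcs have total capacity less than $U$, so the cut contains no arc of capacity $U$. Its capacity in $N$ is therefore at most $\varphi+m\gamma=\varphi+\theta$.

Let $D$ be the left side of (3), evaluated for the cut of a given round and the state at the start of that round. The cut has capacity $e^+(V\setminus S)+e^-(S)+c(\partial S)/k^2$, so

$$D\le k^2(\varphi+\theta).$$

In the last round $\varphi\le\theta$ and the state is unchanged. This gives (3).

Now suppose that rounds $1,\dots,J$ apply flows, of values $\varphi_1,\dots,\varphi_J>\theta$. Put $R_j=\varphi_j+\dots+\varphi_J$. Together, the flows of rounds $j,\dots,J$ carry a net amount $R_j$ across the cut $S$ of round $j$. With $e$ and $c$ taken at the start of round $j$, this amount consists of:

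- at most $e^+(V\setminus S)$ on source arcs and at most $e^-(S)$ on sink arcs, since flow on these arcs uses up their capacity for all later rounds;
- the net amount on flat arcs, which is the increase in $w(S)$ and is at most $c(\partial S)$ by Lemma 1.

Hence $R_j\le D\le2k^2\varphi_j$, and so $R_{j+1}\le(1-\frac1{2k^2})R_j$ for $j<J$. Since $R_1\le P$ and $R_J>\theta$, we get $J\le1+2k^2\ln(P/\theta)$. $\square$

For the analysis only, define $y\in\mathbb R^V$ by $-\psi_u'(y_u)=w_u$. The function $-\psi_u'$ is a decreasing bijection of $\mathbb R$ with slope between $-L$ and $-\sigma$. It maps $y_u$ to $w_u$ and $x_u$ to $b_u$. In particular,

$$\|e\|_1\le nL\,\|y-x\|_\infty.\tag{4}$$

**Lemma 4 (one step).** *Suppose that before a step, $x$ is tight and all differences $x_u-x_v$ lie in $2s\mathbb Z$. Then both properties hold after the step. Moreover, with primes denoting values after the step,*

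$$\|y'-x'\|_\infty\le\max\big(\|y-x\|_\infty-s,\ \tfrac32s\big).$$

*Proof.* Each difference changes by $0$ or $\pm2s$, and $x'$ is tight by Lemma 2. It remains to prove the inequality. Below, $b$ and $\partial S$ refer to the old vector $x$.

If $x_u<x_v$, then $x'_u\le x_u+s\le x_v-s\le x'_v$. So an arc that is downhill for $x'$ is either downhill for $x$ or belongs to $\partial S$. No such arc enters a level set of $x$. Hence $x$ stays tight throughout the sweep, and its downhill arcs keep capacity zero.

Thus the sweep pushes positive amounts only on arcs of $\partial S$. It can only raise $w_u$ for $u\in S$ and only lower $w_u$ for $u\notin S$. The total amount pushed is the increase in $w(S)$. By Lemma 1, this is at most the term $c(\partial S)$ in (3).

Let $\delta=\|y-x\|_\infty$ and let $u\in S$. Line 1 moves $w_u$ toward $b_u$ and leaves it at most $b_u+e^-(S)$, with $e$ as in (3). The sweep then raises it by at most $c(\partial S)$. So (3) gives

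$$\min(w_u,b_u)\le w'_u\le b_u+\sigma s/2 .$$

Inverting $-\psi_u'$, we obtain

$$x_u-s/2\le y'_u\le\max(y_u,x_u)\le x_u+\delta .$$

Since $x'_u=x_u+s$, this says $-\frac32s\le y'_u-x'_u\le\delta-s$.

For $u\notin S$ the same argument gives $b_u-\sigma s/2\le w'_u\le\max(w_u,b_u)$. Hence $x_u-\delta\le y'_u\le x_u+s/2$, and the bound follows from $x'_u=x_u-s$. $\square$

### Proof of the theorem

**Invariant.** Whenever the while condition is tested,

$$x\text{ is tight},\qquad x_u-x_v\in2s\mathbb Z\ \text{ for all }u,v,\qquad\|y-x\|_\infty\le3s .$$

Initially $x=0$, whose only level sets are $\emptyset$ and $V$. Also $|w_u|=|F([u])-F([u-1])|\le M$. Hence $\sigma|y_u|\le|\psi_u'(y_u)-\psi_u'(0)|\le2M$, so $|y_u|\le2s$.

By Lemma 4, two steps preserve the first two properties and improve the error bound from $3s$ to $2s$ and then to $\frac32s$. So the invariant holds again once $s$ is halved.

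**Correctness.** At termination, (4) gives $\|e\|_1\le3nLs\le\varepsilon$. By the definitions of $h$ and $e$, for every $\lambda$ and $A$,

$$F(A)+\sum_{u\in A}\psi_u'(\lambda)=F(\emptyset)+h(A)+\sum_{u\in A}\big(\psi_u'(\lambda)-\psi_u'(x_u)\big)-e(A).$$

The set $A=S^\lambda$ minimizes $h(A)$, because $x$ is tight. It also minimizes the sum on the right, because each $\psi_u'$ is increasing. Any two values of $e(A)$ differ by at most $\|e\|_1\le\varepsilon$. So $S^\lambda$ is within $\varepsilon$ of optimal.

**Running time.** There are $O(\log(nLM/(\sigma\varepsilon)))=O(\log(n/\varepsilon))$ steps. By (4), Lemma 3 applies in every step with $P=3nLs$. Then

$$P/\theta=12nk^2L/\sigma,$$

which does not depend on $s$ or $\varepsilon$. So each step has $O(k^2\log n)$ rounds, and all integer capacities are $O(mnk^2L/\sigma)$, which is polynomial in the size of the network.

One oracle call computes a capacity $c(i,u,v)$. Indeed,

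$$0\le h_i(A)\le h_i(A)+h_i(V\setminus A)=F_i(A)+F_i(V\setminus A)-F_i(\emptyset)-F_i(V)\le2M,$$

so adding the weights $-3M$ at $u$ and $3M$ at $v$ to $h_i$ forces a minimizer to contain $u$ and omit $v$. Forcing every element in the same way evaluates $F_i$, so the greedy state takes $|V_i|+1$ calls for each $i$.

A round or a sweep computes at most $|V_i|^2$ capacities for each $i$. Apart from these and the maximum flow, a round takes $O(m)$ time and a sweep takes $O(m+n\log n)$ time. The total is

$$O\Big(k^2\log n\,\log\frac n\varepsilon\cdot\Big(\sum_i|V_i|^2\mathcal O_i+T_{\rm maxflow}(n,m)\Big)\Big),$$

which is within the stated bound. $\blacksquare$

## 5. Remarks

**Sizes of numbers.** Suppose the $F_i$ are integer-valued, as in [1]. Take $M$ to be an integer and use integral maximum flows. After $j$ halvings, every $w^i_u$ is a multiple of $1/(2^{j+2}k^2m)$ and has absolute value $O(M)$. So these numbers have $O(\log(m/\varepsilon))$ bits.

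In this case each nonzero $F_i$ is at least $1$ on $\emptyset$ or on some singleton, by submodularity. Hence at most $(n+1)M$ terms are nonzero. Once zero terms are discarded, $m$ and all the integer capacities are $n^{O(1)}$.

**Why we keep exact tightness and fractional states.** Let $F$ be the cut function of a single undirected unit edge $\{1,2\}$.

- With $\psi_u(t)=t^2/2$, the exact solution is $x=0$. The nearby vector $(\delta,-\delta)$ has $S^0=\{1\}$, whose error is $1$ for every $\delta>0$. So closeness to the exact solution does not make every level set nearly optimal.
- With $\psi_1(t)=(t^2-t)/2$ and $\psi_2(t)=(t^2+t)/2$, the optimal base is $w=(\frac12,-\frac12)$. So an integer-valued $F$ need not have an integral optimal base.

In the March 2021 arXiv version of [1], Lemma B.2 uses the first of these two implications, and the rounding in the proof of Lemma 4.3 uses the second. Both therefore need amendment as written. The proof above uses neither.
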